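\documentclass[letterpaper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\RSD}{\mathit{RSD}}
\newcommand{\Ag}{\mathcal{N}}

\title{Truthful Ordinal Matching Beyond the Factor $1.6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maximum-weight perfect matching when the edge weights form a hidden metric and each agent reports only a ranking of the others. The best approximation factors known for this problem, both due to Anshelevich and Sekar, are $1.7638$ for truthful mechanisms and $1.6$ for algorithms that may ignore incentives. We give a polynomial-time, universally truthful mechanism whose factor tends to $\frac{5\e+4}{3\e+3}<1.578$ as the number of agents grows, and which therefore improves on both. Along the way, we show that Random Serial Dictatorship by itself has asymptotic factor at most $\frac{2\e+1}{\e+1}<1.732$. We also raise the lower bound for randomized ordinal algorithms from $5/4$ to $9/7$.
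\end{abstract}

\section{Introduction}
A mechanism that pairs up self-interested agents often works under two restrictions. The first is \emph{ordinality}: the agents can rank their potential partners, but cannot say how much each partner is worth. The second is \emph{truthfulness}: no agent should get a better partner by submitting a false ranking. Anshelevich and Sekar~\cite{blind,truthful} showed that when the hidden utilities form a metric, one can beat the classical factor $2$ under these restrictions. They obtained $1.6$ under the first restriction alone, and $1.7638$ under both.

\paragraph{The cost of truthfulness}
The $1.6$-approximation algorithm uses the rankings to split the agents into a `top' part and a `bottom' part, and sometimes matches across the two. This is hard to do truthfully, since an agent's report influences who ends up in the other part. The truthful mechanism of~\cite{truthful} avoids such a split. In this paper we show that a split can be used truthfully at a vanishing cost, and that a new analysis of serial dictatorship then takes us below $1.6$.

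\paragraph{Model and Problem Statement}
There is a set $\Ag$ of $N$ agents, with $N$ even. Each pair $x,y$ has a hidden weight $w(x,y)=w(y,x)\ge0$, where $w(x,x)=0$ and $w(x,y)\le w(x,z)+w(z,y)$ for all $x,y,z$. If $x$ is matched to $y$, each of them receives utility $w(x,y)$. In the \emph{Weighted Perfect Matching} problem we seek a perfect matching of large total weight. We write $M^*$ for a maximum-weight perfect matching and $\OPT$ for its weight.

\subsubsection*{Algorithmic Framework}
The true ranking of agent $x$ is a strict order on the other agents, in which $y$ precedes $z$ only if $w(x,y)\ge w(x,z)$. An ordinal mechanism sees the reported rankings and nothing else. It is an $\alpha$-approximation if, whenever the reports are true, its matching has expected weight at least $\OPT/\alpha$.

\subsection*{Our Contributions}
Table~\ref{tab} lists our results. The main one, Theorem~\ref{thm:main}, is a universally truthful mechanism with approximation factor
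\[
\frac{5\e+4}{3\e+3}+O(N^{-1/4})\;=\;1.5770\ldots+o(1).
\]
To our knowledge, this is the first improvement on $1.6$ by any ordinal algorithm. The guarantee is asymptotic, and we have not optimized the error term. For moderate $N$, Corollary~\ref{cor:rsd} gives an explicit bound: Random Serial Dictatorship beats $1.7638$ for every even $N\ge40$. Finally, Theorem~\ref{thm:lower} shows that no ordinal algorithm, truthful or not, has factor below $9/7$. We do not determine the optimal factor.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \textbf{Previous} & \textbf{This paper}\\
\hline
Truthful ordinal mechanisms & $1.7638$ \cite{truthful} & $1.578$\\
\hline
All ordinal algorithms & $1.6$ \cite{blind} & $1.578$\\
\hline
Random Serial Dictatorship & $2$ \cite{truthful} & $1.732$\\
\hline
Lower bound (randomized) & $5/4$ \cite{blind} & $9/7$\\
\hline
\end{tabular}
\caption{Approximation factors for metric Weighted Perfect Matching. The new bounds are for $N\to\infty$. On the truthfulness of the earlier mechanism, see Remark~\ref{rem:greedy}.}
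\label{tab}
\end{table}

\medskip\noindent\textbf{Techniques:}
We grow a path by letting each agent name the next one, and stop when it covers half of the agents. Call this half $T$ and the other half $B$. The mechanism then either matches $T$ along the path and runs Random Serial Dictatorship on $B$, or matches $T$ to $B$ at random. The second option is good when the agents of $B$ are close together, and the first is good when they are not. Two further ideas are needed.

First, the path accounts for all optimal edges except those inside $B$. To recover enough of these, we prove that serial dictatorship beats a random matching by an amount governed by how long the optimal edges survive. This gain can be eroded when triangle inequalities are slack, but the same slack increases the weight of the $T$--$B$ matching.

Second, to match $T$ to $B$ truthfully, we divide the agents into small random groups. Each group is matched internally, according to a path grown without the reports of its members. Different groups may see entirely different paths. This does no harm, since all of these paths have the same distribution.

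\subsection{Related Work}
The closest works are~\cite{blind,truthful}; see~\cite{survey} for a survey of the area. The plan of randomizing between completing the bottom part internally and matching it to the top part comes from~\cite{blind}, where it is applied to a greedy matching. Our Lemma~\ref{lem:cut} is an inequality from that paper with the slack terms retained. Path growing is due to Drake and Hougardy~\cite{drake}, and a truthful version of it is used in~\cite{truthful} for Max TSP. Deciding the outcome of each random group from the reports of the other groups is a standard device in auctions~\cite{goldberg} and in impartial selection~\cite{alon}. The staircase graphs in our lower bound are those used by Gamlath et al.~\cite{gamlath} for online matching.

Anshelevich and Zhu~\cite{zhu} study the bipartite version of the problem, where they prove a factor $1+\sqrt2$ for Random Serial Dictatorship. Abramowitz and Anshelevich~\cite{abramowitz} consider ordinal graph problems without the metric assumption. Recent work on the distortion of metric matching~\cite{anari,charikar} concerns \emph{minimum}-cost matching, where constant factors are impossible.

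\section{Preliminaries}
For a set $S$ of agents, $w(S)$ is the total weight of the edges inside $S$. For disjoint sets $S,S'$, $w(S,S')$ is the total weight of the edges between them. For a set $F$ of edges, $w(F)$ is its total weight. A uniformly random perfect matching contains each edge with probability $\frac1{N-1}$, so
\begin{equation}\label{eq:total}
w(\Ag)\le (N-1)\,\OPT .
\end{equation}

The \emph{slack} of an agent $v$ with respect to an edge $f=\{p,q\}$ is
\[
\xi(v,f)=w(v,p)+w(v,q)-w(f)\ \ge\ 0 .
\]
It is zero when $v\in f$. For disjoint edges $f$ and $g$, let $C(f,g)$ be the total weight of the four edges joining them, and let $m(f,g)=\min\{w(f),w(g)\}$. Then
\begin{equation}\label{eq:C}
\sum_{v\in g}\xi(v,f)=C(f,g)-2w(f),\qquad\text{and hence}\qquad C(f,g)\ge 2\max\{w(f),w(g)\}.
\end{equation}

\subsection{Truthful Ordinal Mechanisms}
We use the definitions of~\cite{truthful}. A deterministic mechanism is \emph{truthful} if, whatever the other agents report, each agent maximizes her utility by reporting her true ranking. A randomized mechanism is \emph{universally truthful} if it is truthful for every fixed outcome of its random choices.

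\begin{remark}\label{rem:greedy}
We do not use the greedy algorithm, which is one of the two components of the mechanism in~\cite{truthful}. The truthfulness argument given there assumes that the endpoints of each greedy edge rank each other first, and this fails when first choices form a cycle. For example, let $w(a,b)=w(b,c)=w(c,a)=2$, and let a fourth agent $d$ be at distance $1$ from all three. Take the true rankings $a\colon b\succ c\succ d$, \ $b\colon c\succ a\succ d$, and $c\colon a\succ b\succ d$. Some agent, say $c$, is matched to $d$ with positive probability. By reporting $b\succ a\succ d$, she is matched to $b$ for certain. Our mechanisms are truthful for all reports, with or without ties.
\end{remark}

\subsection{Building Blocks}
\subsubsection*{Serial Dictatorship}
\emph{Random Serial Dictatorship} on an even set $S$ fixes a uniformly random priority order. It repeatedly matches the first unmatched agent to her favorite unmatched agent in $S$. It is universally truthful~\cite{truthful}, because an agent's report is read only when she chooses her own partner from a set that she has not influenced. We write $\RSD(S)$ for its expected weight under true reports. The following lemma, proved in Appendix~\ref{app:rsd}, is our main tool. Sums over $\{f,g\}$ range over unordered pairs of distinct edges of $F$.

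\begin{lemma}\label{lem:rsd}
Let $S$ be a set of $n$ agents with $n$ even, let $F$ be a matching inside $S$, and let $U$ be the set of agents in $S$ not covered by $F$. For every $\theta\in[0,1]$,
\[
n\cdot\RSD(S)\ge w(S)+\theta\Bigg(\sum_{\{f,g\}}\Big[\big(2+\tfrac2\e\big)m(f,g)-C(f,g)\Big]-\sum_{v\in U}\sum_{f\in F}\xi(v,f)-\big(1-\tfrac1\e\big)w(F)\Bigg).
\]
\end{lemma}

\begin{corollary}\label{cor:rsd}
For every even $N$, Random Serial Dictatorship is a $\frac{2\e+1}{\e+1-\e/N}$-approximation. This factor is below $1.7638$ for $N\ge40$.
\end{corollary}
\begin{proof}
Apply the lemma with $S=\Ag$, $F=M^*$ and $\theta=\frac{\e}{2\e+1}$. Put $c=\frac{\e+1}{2\e+1}$, so that $c=1-\theta=\theta(1+\frac1\e)$. We have $w(\Ag)=\OPT+\sum_{\{f,g\}}C(f,g)$. By~\eqref{eq:C}, each pair contributes $c\,C(f,g)+2c\,m(f,g)\ge2c\,(w(f)+w(g))$. Therefore
\[
N\cdot\RSD(\Ag)\ge c(N-2)\OPT+\big(1-\theta+\tfrac\theta\e\big)\OPT=(cN-\theta)\OPT.\qedhere
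\]
\end{proof}

\subsubsection*{Path Growing with Silent Agents}
From now on let $n=N/2$. Algorithm~\ref{alg:grow} selects half of the agents, one at a time, without consulting a given set $G$ of \emph{silent} agents. Silent agents can still be selected. The algorithm reads only the reports of those agents among $v_2,\dots,v_{n-1}$ who are not in $G$.

\begin{algorithm}[htbp]
\For{$i=1,\dots,n-1$}{
let the \emph{guide} be the last agent among $v_2,\dots,v_i$ who is not in $G$\;
let $v_{i+1}$ be the guide's favorite agent outside $\{v_1,\dots,v_i\}$; if there is no guide, take the agent of lowest index outside this set\;
}
return $v_1,\dots,v_n$, the set $T=\{v_1,\dots,v_n\}$, and the set $B=\Ag\setminus T$\;
\caption{$\textsc{Grow}(G,v_1)$}
\label{alg:grow}
\end{algorithm}

\section{A Truthful Mechanism for Weighted Perfect Matching}
Our mechanism is Algorithm~\ref{alg:main}. Its parameters are
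\[
\lambda=\frac{4\e+2}{5\e+4}=0.7317\ldots\qquad\text{and}\qquad K=\lceil N^{1/4}\rceil .
\]

\begin{algorithm}[htbp]
put each agent independently into one of the groups $G_1,\dots,G_K$, uniformly at random\;
independently, choose a uniformly random agent $v_1$ and a uniformly random order $\pi$ of $\Ag$\;
\textbf{Path branch} (with probability $\lambda$)\;
\Indp
run $\textsc{Grow}(G_1,v_1)$\;
match $T$ by one of the two perfect matchings of the cycle $v_1,v_2,\dots,v_n,v_1$, chosen by a fair coin\;
match $B$ by Random Serial Dictatorship\;
\Indm
\textbf{Cross branch} (with probability $1-\lambda$)\;
\Indp
\For{$j=1,\dots,K$}{
run $\textsc{Grow}(G_j,v_1)$ to obtain $T_j$ and $B_j$\;
if $|G_j|$ is odd, set aside its first member in the order $\pi$\;
list the remaining members of $G_j\cap T_j$ and of $G_j\cap B_j$ in the order $\pi$, and match the agents who have equal positions in the two lists\;
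pair up the rest of the longer list in the order $\pi$\;
}
pair up the agents who were set aside, in the order $\pi$\;
\Indm
\caption{Path-Cross Mix for Weighted Perfect Matching}
\label{alg:main}
\end{algorithm}

\medskip\noindent\textbf{Remark on divisibility.}
The algorithm assumes that $n$ is even. If it is not, we first match two uniformly random agents to each other and run the algorithm on the rest. This preserves truthfulness, and the remaining agents have a matching of expected weight at least $(1-4/N)\OPT$. The loss is absorbed in the error term below, so we assume that $4$ divides $N$.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} runs in polynomial time and is universally truthful. Under true reports, it returns a perfect matching of expected weight at least
\[
\Big(\frac{3\e+3}{5\e+4}-O(N^{-1/4})\Big)\OPT,
\]
where the implied constant is absolute.
\end{theorem}

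The running time is clear. We first prove truthfulness, then bound each branch separately, and finally show that the two bounds complement each other.

\subsection{Truthfulness}
\begin{proposition}
Algorithm~\ref{alg:main} is universally truthful.
\end{proposition}
\begin{proof}
Fix an agent $x$, all random choices, and the reports of all other agents.

Consider the cross branch, and let $x\in G_j$. Whether $x$ is set aside, and her partner if she is, do not depend on any report. Otherwise her partner is determined by $G_j$, $\pi$ and $\textsc{Grow}(G_j,v_1)$, which does not read her report. In both cases she cannot affect her partner.

Now consider the path branch. \textsc{Grow} does not read the report of $x$ before selecting her. So her report has no effect on whether she is selected, on her position, or on the agents selected before her. If she is not selected, then $B$ does not depend on her report, and serial dictatorship on $B$ is truthful. If she is $v_1$ or $v_n$, or is a selected member of $G_1$, then her report is never read. In the remaining case $x=v_i\notin G_1$ with $2\le i\le n-1$. Depending on the coin, her partner is either $v_{i-1}$, who is already fixed, or $v_{i+1}$, who is her reported favorite outside the fixed set $\{v_1,\dots,v_i\}$. Reporting truthfully is optimal either way.
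\end{proof}

\subsection{Bounding the Two Branches}
\subsubsection*{Notation}
From here on, all reports are true. Given a partition of $\Ag$ into halves $T$ and $B$, let $F$ be the set of edges of $M^*$ inside $B$, and let $D$ be the largest weight of an edge inside $B$. Define
\[
X=\frac{w(T,B)}{n},\qquad Y=\RSD(B),\qquad Z=\sum_{f\in F}\Big(w(f)-\frac D2\Big).
\]
Here $X$ is the expected weight of a uniformly random matching between $T$ and $B$, and $Z$ will measure the part of $\OPT$ that the path misses. The output of $\textsc{Grow}(G_j,v_1)$ has the same distribution for every $j$. Expectations of $X$, $Y$ and $Z$ refer to this distribution.

We will use one observation in both branches. The identity of $v_i$ is determined by $v_1$ and by which of $v_1,\dots,v_{i-1}$ lie in $G_j$. Thus we may reveal membership in $G_j$ as the agents are selected, and \emph{conditioned on everything up to the selection of $v_i$, the agent $v_i$ lies in $G_j$ with probability $1/K$.}

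\begin{lemma}[Path branch]\label{lem:path}
We always have $Z\le\OPT$. The expected weight of the matching formed in the path branch is at least
\[
\Big(1-\frac1K\Big)\Big(1-\frac2n\Big)\frac{\E[\OPT-Z]}{2}+\E[Y]-\frac{\OPT}{2n}.
\]
\end{lemma}
\begin{proof}
The first statement holds because $Z\le w(F)$. For the second, let $\delta_i$ be the largest weight of an edge from $v_i$ to an agent outside $\{v_1,\dots,v_i\}$, and let $A=\sum_{i=2}^{n-1}\delta_i$. For $2\le i\le n-1$, the edge $\{v_i,v_{i+1}\}$ is used with probability $\frac12$, and it has weight $\delta_i$ whenever $v_i\notin G_1$. The value $\delta_i$ is known once $v_i$ is selected. By the observation above, the matching on $T$ therefore has expected weight at least $\frac12(1-\frac1K)\E[A]$.

To bound $A$, we give each $v_i$ a charge $c_i\le\delta_i$. Suppose first that the partner of $v_i$ in $M^*$ is outside $\{v_1,\dots,v_i\}$. Then $c_i$ is the weight of their edge. Otherwise we set $c_i=D/2$. This is at most $\delta_i$, because by the triangle inequality $v_i$ is at distance at least $D/2$ from an endpoint of the heaviest edge in $B$.

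Charges of the first kind add up to $\OPT-w(F)$. There is one charge of the second kind for each edge of $M^*$ inside $T$, and since $|T|=|B|$ there are exactly $|F|$ such edges. Hence $\sum_{i=1}^n c_i=\OPT-Z$.

It remains to account for $c_1$ and $c_n$. For $2\le i\le n-1$ and $x\in B$, we have $w(v_n,x)\le w(v_i,v_n)+w(v_i,x)\le2\delta_i$. So $c_n\le\delta_n\le 2A/(n-2)$, which gives
\[
A\ge\Big(1-\frac2n\Big)(\OPT-Z)-c_1 .
\]
Finally, $c_1$ is the weight of the edge of $M^*$ at a uniformly random agent, so $\E[c_1]=\OPT/n$.
\end{proof}

The cross branch essentially achieves $X$. This needs an argument, since the path depends on the group that is being matched and since a few agents may carry most of the weight. The proof is in Appendix~\ref{app:cross}.

\begin{lemma}[Cross branch]\label{lem:cross}
The expected weight of the matching formed in the cross branch is at least $\big(1-O(N^{-1/4})\big)\E[X]-O(N^{-1/4})\,\OPT$.
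\end{lemma}

\subsection{The Tradeoff Between the Branches}
This part of the proof applies to an arbitrary partition into halves. We first express $X$ in terms of the weights inside $B$.

\begin{lemma}\label{lem:cut}
$\displaystyle nX\ \ge\ n\,\OPT-2w(B)+\sum_{v\in B}\sum_{f\in F}\xi(v,f)$.
\end{lemma}
\begin{proof}
Sum the identity $w(v,p)+w(v,q)=w(f)+\xi(v,f)$ over all $v\in B$ and all $f=\{p,q\}\in M^*$. The left-hand side becomes $w(T,B)+2w(B)$. On the right, discard the slacks of the edges outside $F$.
\end{proof}

The next claim shows that $X$ and $Y$ together pay for the loss $Z$ of the path.

\begin{claim}\label{clm:core}
For every partition of $\Ag$ into halves $T$ and $B$,
\[
\lambda Y+(1-\lambda)X\ \ge\ (1-\lambda)\OPT+\frac\lambda2Z-\frac{\OPT}{n}.
\]
\end{claim}
\begin{proof}
Put $\tau=2\lambda-1$. Our choice of $\lambda$ satisfies
\begin{equation}\label{eq:lambda}
\tau\Big(2+\frac2\e\Big)-2(1-\lambda)=\lambda,\qquad 3\lambda-2\ge\frac\lambda4,\qquad \frac\lambda2+\tau\le1 .
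\end{equation}
The equation is what defines $\lambda$, and the two inequalities say that $\frac8{11}\le\lambda\le\frac45$.

Let $k=|F|$, and let $U$ be the set of the $n-2k$ agents in $B$ not covered by $F$. Using~\eqref{eq:C} and the definition of slack, we have
\begin{align*}
w(B)&\ge\sum_{\{f,g\}}C(f,g)+\sum_{v\in U}\sum_{f\in F}\big(w(f)+\xi(v,f)\big),\\
\sum_{v\in B}\sum_{f\in F}\xi(v,f)&=\sum_{\{f,g\}}2\big(C(f,g)-w(f)-w(g)\big)+\sum_{v\in U}\sum_{f\in F}\xi(v,f).
\end{align*}
Add $\lambda$ times Lemma~\ref{lem:rsd}, applied with $S=B$ and $\theta=\tau/\lambda\in[0,1]$, to $1-\lambda$ times Lemma~\ref{lem:cut}. The coefficient of $w(B)$ is $3\lambda-2>0$, so we may substitute the two displays above. For $v\in U$, the slack $\xi(v,f)$ then has coefficient $(3\lambda-2)+(1-\lambda)-\tau=0$. The term $C(f,g)$ has coefficient $(3\lambda-2)+2(1-\lambda)-\tau=1-\lambda$. We obtain
\begin{align*}
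n\big(\lambda Y+(1-\lambda)X\big)\ \ge\ &(1-\lambda)\,n\,\OPT+(3\lambda-2)(n-2k)\,w(F)-\tau\,w(F)\\
&+\sum_{\{f,g\}}\Big[(1-\lambda)\big(C(f,g)-2w(f)-2w(g)\big)+\tau\big(2+\tfrac2\e\big)m(f,g)\Big].
\end{align*}

By~\eqref{eq:C}, $C(f,g)-2w(f)-2w(g)\ge-2m(f,g)$. So by~\eqref{eq:lambda}, each bracket is at least $\lambda\,m(f,g)$. Since all weights inside $B$ are at most $D$,
\[
m(f,g)\ge\Big(w(f)-\frac D2\Big)+\Big(w(g)-\frac D2\Big)\qquad\text{and}\qquad w(F)\ge2Z .
\]
The first of these shows that the sum over pairs is at least $\lambda(k-1)Z$. The second, together with~\eqref{eq:lambda}, shows that $(3\lambda-2)w(F)\ge\frac\lambda4w(F)\ge\frac\lambda2Z$. Therefore
\begin{align*}
n\big(\lambda Y+(1-\lambda)X\big)-(1-\lambda)\,n\,\OPT&\ \ge\ \lambda(k-1)Z+\frac\lambda2(n-2k)Z-\tau\,w(F)\\
&\ =\ \frac\lambda2nZ-\lambda Z-\tau\,w(F).
\end{align*}
To finish, note that $\lambda Z+\tau w(F)\le(\frac\lambda2+\tau)w(F)\le\OPT$.
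\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}
The quantities $\OPT-Z$, $X$ and $Y$ are nonnegative. By Lemmas~\ref{lem:path} and~\ref{lem:cross}, the expected weight of the output is thus at least
\[
\big(1-O(N^{-1/4})\big)\,\E\Big[\frac\lambda2(\OPT-Z)+\lambda Y+(1-\lambda)X\Big]-O(N^{-1/4})\,\OPT .
\]
By Claim~\ref{clm:core}, the expression inside the expectation is always at least $(1-\frac\lambda2-\frac1n)\OPT$. Since $1-\frac\lambda2=\frac{3\e+3}{5\e+4}$, the theorem follows. \qed

\section{A Lower Bound for All Ordinal Algorithms}
The lower bound of $5/4$ in~\cite{blind} uses four agents and two metrics. We use many metrics, all consistent with a profile in which every agent has the same ranking.

\begin{theorem}\label{thm:lower}
On $N=2n$ agents, every randomized ordinal algorithm has approximation factor at least $\frac{9n}{7n+18}$. In particular, no ordinal algorithm achieves a factor below $9/7$ for all large $N$.
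\end{theorem}
\begin{proof}
Number the agents $1,\dots,N$, and let everyone rank the others by increasing index. For $r\in\{0,\dots,n\}$ and $i\ne j$, define
\[
w_r(i,j)=\one[\min(i,j)\le n+r]+\one[i+j\le2r+1].
\]
This is non-increasing in $j$, so it is consistent with the rankings. It is also a metric. Indeed, with $h(i)=\one[i\le n+r]$, we have $\max\{h(i),h(j)\}\le w_r(i,j)\le h(i)+h(j)$ for all $i\ne j$, and this implies the triangle inequality.

Match $i$ to $2r+1-i$ for each $i\le r$, and match the agents $2r+1,\dots,n+r$ to the last $n-r$ agents. This matching has weight $n+r$ under $w_r$. So if $r$ is uniformly random, the expected optimum is at least $3n/2$.

We now bound the expected weight of a fixed matching. For $i<j$, put $x=i/N$ and $y=j/N$. Counting the values of $r$ for which each indicator is $1$ gives
\[
\E_r[w_r(i,j)]\le W(x,y)+\frac3n,\qquad\text{where } W(x,y)=\min\{1,2-2x\}+\max\{0,1-x-y\}.
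\]
Define the non-increasing function
\[
\varphi(x)=\begin{cases}
1-x, & 0\le x\le\frac13,\\
\frac23, & \frac13\le x\le\frac12,\\
\frac53-2x, & \frac12\le x\le\frac23,\\
\frac13, & \frac23\le x\le1.
\end{cases}
\]
It satisfies $\varphi(x)\ge1-x$, \ $\varphi(x)\ge\frac13$, \ $\varphi(x)+\frac13\ge\min\{1,2-2x\}$, and $\int_0^1\varphi=\frac7{12}$.

If $x+y\le1$, then $W(x,y)=2-x-y\le\varphi(x)+\varphi(y)$. Otherwise $W(x,y)\le\varphi(x)+\frac13\le\varphi(x)+\varphi(y)$. Hence every perfect matching has expected weight at most $\sum_i\varphi(i/N)+3\le\frac76n+3$. The algorithm receives the same input for every $r$, so its factor is at least $\frac{3n/2}{7n/6+3}$.
\end{proof}

\section{Conclusion}
We have shown that a universally truthful mechanism can do better, on large instances, than the best previous ordinal algorithm for metric matching. The optimal asymptotic factor now lies between $9/7$ and $1.578$, whether or not truthfulness is required. We have not closed this gap. The question raised in~\cite{truthful}, of whether truthfulness has a real cost in this setting, also remains open, although the best known upper bounds for the two classes now coincide.

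A natural next target is $3/2$. If the loss $Z$ were absent, our argument with $\lambda=2/3$ and $\theta=0$ would give exactly this factor. The obstacle is therefore the heavy optimal edges that the path leaves inside $B$.

\appendix
\section{Appendix: Proof of Lemma~\ref{lem:rsd}}\label{app:rsd}
\subsubsection*{Notation}
The algorithm runs for $n/2$ rounds. Let $S_t$ be the set of unmatched agents at the start of round $t$, and let $s_t=|S_t|$. In round $t$, a uniformly random agent $u_t\in S_t$ picks her favorite agent $z_t$. For $x\in S_t$, put $d_t(x)=\max_{y\in S_t}w(x,y)$, so that $w(u_t,z_t)=d_t(u_t)$. Define
\[
H=\E\sum_{t<n/2}\frac1{s_{t+1}}\sum_{f\in F,\ f\subseteq S_{t+1}}w(f),\qquad
L=\E\sum_{t<n/2}\frac1{s_{t+1}}\sum_{f\in F,\ f\subseteq S_{t+1}}\xi(z_t,f).
\]
The lemma follows by substituting Claims~\ref{clm:L} and~\ref{clm:H} into Claim~\ref{clm:surplus}.

\subsection{Comparison with a Random Matching}
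\begin{claim}\label{clm:surplus}
$\RSD(S)\ge w(S)/n+\theta(H-L)$.
\end{claim}
\begin{proof}
Fix $t<n/2$ and condition on $S_t$. We have $w(S_{t+1})=w(S_t)-\sum_{x\in S_t}w(u_t,x)-\sum_{x\in S_{t+1}}w(z_t,x)$, and the first sum has expectation $2w(S_t)/s_t$. Since $s_{t+1}=s_t-2$, this gives
\begin{equation}\label{eq:drop}
\frac{w(S_t)}{s_t}-\E\Big[\frac{w(S_{t+1})}{s_{t+1}}\Big]=\E\Big[\frac1{s_{t+1}}\sum_{x\in S_{t+1}}w(x,z_t)\Big].
\end{equation}
Next, $d_t(z_t)\ge w(u_t,z_t)=d_t(u_t)$, so $\sum_{x\in S_{t+1}}d_t(x)\le\sum_{x\in S_t}d_t(x)-2d_t(u_t)$. The right-hand side has expectation $s_{t+1}\E[d_t(u_t)]$. Thus
\begin{equation}\label{eq:gain}
\E[w(u_t,z_t)]\ge\E\Big[\frac1{s_{t+1}}\sum_{x\in S_{t+1}}d_t(x)\Big].
\end{equation}
Subtract~\eqref{eq:drop} from~\eqref{eq:gain} and sum over $t<n/2$. The last round contributes $w(S_{n/2})\ge w(S_{n/2})/s_{n/2}$, so the sum telescopes to
\[
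\RSD(S)\ge\frac{w(S)}n+\E\sum_{t<n/2}\frac1{s_{t+1}}\sum_{x\in S_{t+1}}\big(d_t(x)-w(x,z_t)\big).
\]
Every term of the inner sum is nonnegative. If $f=\{p,q\}\in F$ lies inside $S_{t+1}$, then $d_t(p),d_t(q)\ge w(f)$. The terms of $p$ and $q$ therefore add up to at least $\max\{0,\,w(f)-\xi(z_t,f)\}\ge\theta\,(w(f)-\xi(z_t,f))$.
\end{proof}

\subsection{Bounding the Slack}
\begin{claim}\label{clm:L}
$\displaystyle nL\le\sum_{\{f,g\}}\big(C(f,g)-2m(f,g)\big)+\sum_{v\in U}\sum_{f\in F}\xi(v,f)$.
\end{claim}
\begin{proof}
For distinct $v,x\in S$, let
\[
\kappa(v,x)=n\,\E\sum_{t<n/2}\frac{\one[z_t=v,\ x\in S_{t+1}]}{s_{t+1}} .
\]
Suppose that $v,x\in S_t$ with $t<n/2$. Then $u_t\notin\{v,x\}$ with probability $s_{t+1}/s_t$. This event is the disjoint union of three events: both agents survive the round; $v$ is picked and $x$ survives; $x$ is picked and $v$ survives. Consequently,
\[
\frac{\one[v,x\in S_t]}{s_t}=\E\Big[\frac{\one[v,x\in S_{t+1}]+\one[z_t=v,\,x\in S_{t+1}]+\one[z_t=x,\,v\in S_{t+1}]}{s_{t+1}}\ \Big|\ S_t\Big].
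\]
If $v$ or $x$ is outside $S_t$, both sides vanish. Summing over $t$ yields
\begin{equation}\label{eq:kappa}
\kappa(v,x)+\kappa(x,v)\le1 .
\end{equation}

Now write $nL=\sum_{f\in F}\sum_{v\in S\setminus f}\rho(v,f)\,\xi(v,f)$, where $\rho(v,f)$ is defined like $\kappa(v,x)$ but with the event $f\subseteq S_{t+1}$ in place of $x\in S_{t+1}$. Clearly $\rho(v,f)\le\kappa(v,x)\le1$ for each $x\in f$. This handles the terms with $v\in U$.

For a pair $\{f,g\}$, let $\rho_1=\max_{v\in g}\rho(v,f)$ and $\rho_2=\max_{x\in f}\rho(x,g)$. By~\eqref{eq:kappa}, $\rho_1+\rho_2\le1$. By~\eqref{eq:C}, the four terms belonging to this pair add up to at most
\[
\rho_1\big(C(f,g)-2w(f)\big)+\rho_2\big(C(f,g)-2w(g)\big)\le C(f,g)-2m(f,g).\qedhere
\]
\end{proof}

\subsection{Survival of the Edges of $F$}
\begin{claim}\label{clm:H}
$\displaystyle nH\ge\frac2\e\sum_{\{f,g\}}m(f,g)-\Big(1-\frac1\e\Big)w(F)$.
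\end{claim}
\begin{proof}
Fix a threshold $y>0$, and let $j_t$ be the number of edges of $F$ that have weight at least $y$ and lie inside $S_t$. We use the potential
\[
\Phi(j,s)=\frac s4\,\Psi\Big(\frac{2j}s\Big),\qquad\text{where }\Psi(\beta)=\beta-1+\e^{-\beta}.
\]
Since $\Psi$ is convex, $\Phi$ is jointly convex for $j\ge0$ and $s>0$. At $\beta=2j/s$, its partial derivatives are $\partial_j\Phi=\frac12\Psi'(\beta)\ge0$ and $\partial_s\Phi=\frac14(\Psi(\beta)-\beta\Psi'(\beta))$.

Fix $t<n/2$, condition on $S_t$, and put $\beta=2j_t/s_t$. The agent $u_t$ lies on one of the $j_t$ edges with probability $\beta$, and $z_t$ destroys at most one further edge. So $\E[j_t-j_{t+1}]\le1+\beta$. By convexity,
\[
\Phi(j_t,s_t)-\E[\Phi(j_{t+1},s_{t+1})]\le\frac{(1+\beta)\Psi'(\beta)}2+\frac{\Psi(\beta)-\beta\Psi'(\beta)}2=\frac{\Psi(\beta)+\Psi'(\beta)}{2}=\frac{j_t}{s_t}.
\]
In the last round, $\Phi(j_t,s_t)\le j_t/s_t$ because $\Psi(\beta)\le\beta$. Summing over all rounds gives $\E\sum_{t=1}^{n/2}j_t/s_t\ge\Phi(j_1,n)$.

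The function $\Psi(\beta)/\beta^2=\int_0^1(1-r)\e^{-\beta r}\,dr$ is decreasing and equals $1/\e$ at $\beta=1$. Since $2j_1\le n$, it follows that $\Phi(j_1,n)\ge j_1^2/(\e n)$. Removing the first round, we get
\[
n\,\E\sum_{t=2}^{n/2}\frac{j_t}{s_t}\ \ge\ \frac{j_1^2}\e-j_1 .
\]
Now integrate over $y\in(0,\infty)$. The left-hand side integrates to $nH$. On the right, $j_1$ integrates to $w(F)$, and $j_1^2$ integrates to $w(F)+2\sum_{\{f,g\}}m(f,g)$.
\end{proof}

\section{Appendix: Proof of Lemma~\ref{lem:cross}}\label{app:cross}
We may assume that $N$ is large. Put $\gamma=1/K$, \ $\mu=\gamma n=\Theta(N^{3/4})$ and $\varepsilon=N^{-1/4}$. Fix a group $G=G_j$, and let $v_1,\dots,v_n$, $T$ and $B$ be the output of $\textsc{Grow}(G,v_1)$. Define
\[
a=|G\cap T|,\qquad b=|G\cap B|,\qquad R=w(G\cap T,\,G\cap B).
\]
Reveal membership in $G$ in the order $v_1,\dots,v_n$, and afterwards for the agents of $B$. Each revealed agent lies in $G$ with probability $\gamma$, independently of the past.

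\subsubsection*{The Matching Inside a Group}
Both $a$ and $b$ have the distribution $\mathrm{Bin}(n,\gamma)$. By the Chernoff bound, both lie in $[(1-\varepsilon)\mu,(1+\varepsilon)\mu]$, except with probability at most $\eta=4\exp(-\varepsilon^2\mu/3)=\exp(-\Omega(N^{1/4}))$.

Condition on $G$ and $v_1$, and suppose that $a$ and $b$ lie in this range. Take $x\in G\cap T$ and $x'\in G\cap B$. With probability at least $1-\frac2{a+b}$, neither is set aside. In that case their positions in the two lists are independent and uniform, so they are matched with probability at least $1/\max\{a,b\}$. Overall, they are matched with probability at least $(1-2\varepsilon)/\mu$. Since $R\le N\cdot\OPT$ by~\eqref{eq:total}, the expected weight of the matching inside $G$ is at least
\begin{equation}\label{eq:group}
\frac{1-2\varepsilon}{\mu}\big(\E[R]-\eta N\cdot\OPT\big).
\end{equation}

\subsubsection*{The Group is a Representative Sample}
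The set $B$ is fixed before the membership of its agents is revealed, so $\E[R]=\gamma\,\E[w(G\cap T,B)]$. However, $B$ does depend on $G\cap T$, and we must control this dependence.

Let $o$ be an agent minimizing $\sum_{x\in\Ag}w(x,o)$. By~\eqref{eq:total}, this sum is at most $2w(\Ag)/N\le2\,\OPT$. Put $\chi_i=\one[v_i\in G]-\gamma$, and for \emph{every} $x\in\Ag$ define
\[
Q_x=\sum_{i=1}^n\chi_i\,\big(w(v_i,x)-w(v_i,o)\big).
\]
Then
\[
w(G\cap T,B)=\gamma\,w(T,B)+n\sum_{i=1}^n\chi_i\,w(v_i,o)+\sum_{x\in B}Q_x .
\]
Conditioned on everything up to the selection of $v_i$, the variable $\chi_i$ has mean $0$ and variance at most $\gamma$. So the middle term has mean zero, and each $Q_x$ is a sum of martingale differences. By the triangle inequality, $|w(v_i,x)-w(v_i,o)|\le w(x,o)$, and hence $\E[Q_x^2]\le\mu\,w(x,o)^2$. It follows that
\[
\E\sum_{x\in B}Q_x\ \ge\ -\sum_{x\in\Ag}\E|Q_x|\ \ge\ -\sqrt\mu\sum_{x\in\Ag}w(x,o)\ \ge\ -2\sqrt\mu\,\OPT .
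\]
Since $w(T,B)=nX$, we conclude that $\E[R]\ge\gamma\mu\,\E[X]-2\gamma\sqrt\mu\,\OPT$.

Substitute this into~\eqref{eq:group} and sum over the $K=1/\gamma$ groups. The expected weight of the cross branch is at least
\[
(1-2\varepsilon)\Big(\E[X]-\frac{2}{\sqrt\mu}\,\OPT-\frac{\eta KN}{\mu}\,\OPT\Big),
\]
and both error terms are $O(N^{-1/4})\,\OPT$. \qed

\end{document}
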